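\documentclass[a4paper,11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage{microtype}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathscr U}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\QW}{\mathsf D}
\newcommand{\vot}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
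\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\id}{\mathrm{id}}

\title{Commutation relations in Murray--von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L10, 17B35; Secondary 16K40, 16S32, 47L60, 53D55}
\keywords{Affiliated operator, Lie algebra, Heisenberg relation, division ring,
deformation quantization, convergence in measure}

\begin{document}
\begin{abstract}
Let $\M$ be a von Neumann algebra of type $\mathrm{II}_1$ and let
$\U(\M)$ be its algebra of affiliated operators. We prove that every
complex Lie algebra of countable dimension embeds into $\U(\M)$,
and that its enveloping algebra embeds into a division subalgebra.
Every consistent countable system of commutation relations can thus
be solved by affiliated operators; the Heisenberg relation is the
case recently settled by Thom and Wang. We also embed every filtered
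quantization of a commutative domain of countable dimension. The
proofs rest on a convergence theorem: any countable family of formal
Laurent series with affiliated coefficients can be summed, with all
algebraic relations preserved and none added, at a suitable
quasinilpotent element of the hyperfinite factor. Countability cannot
be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Lie theory and quantum mechanics both specify operators by their
commutation relations. Ado's theorem realizes every finite-dimensional
complex Lie algebra by matrices. When the identity operator is allowed
on the right-hand side, bounded operators no longer suffice: by
Wintner \cite{Wintner} and Wielandt \cite{Wielandt}, they cannot even
satisfy the Heisenberg relation $[A,B]=1$.

The unbounded operators affiliated with a finite von Neumann algebra
$\M$ can be added and multiplied without restriction. They form the
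Murray--von Neumann algebra $\U(\M)$, and one would like to know
which commutation relations can hold there. For the Heisenberg
relation this was asked by Kadison and Liu \cite[Section~7]{KL}
and again in \cite{KLT}. Thom and Wang \cite{TW} recently solved the
problem. For $\M$ of type $\mathrm{II}_1$, they showed that all
elements of $\U(\M)$ are commutators and that $\U(\M)$ contains
the quotient division ring of the first Weyl algebra. They use matrix
models, each of which is close in rank to a direct sum of copies of
the preceding one. Approximations of this kind are related to
amenability in the work of Elek \cite{Elek}, and we know of none for
a general Lie algebra.

Other division rings of affiliated operators come from group algebras,
as in Linnell's theorem \cite{Linnell}, or from sufficiently free
tuples of operators, as in the work of Mai, Speicher and Yin
\cite{MSY} and of Augat, Martin, Shamovich and Tornes \cite{AMST}.
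In these constructions the von Neumann algebra is adapted to the
division ring.

\medskip

We show that the hyperfinite $\mathrm{II}_1$ factor $\R$ accommodates
all countable systems of commutation relations. All algebras are over
$\C$, associative algebras and their homomorphisms are unital, and
``countable'' includes ``finite''. For a Lie algebra $\g$ and a
scalar $2$-cocycle $\omega$ on $\g$, let $U_\omega(\g)$ be the
quotient of the tensor algebra of $\g$ by the relations
\[
 xy-yx=[x,y]+\omega(x,y)1\qquad(x,y\in\g).
\]
For $\omega=0$ this is the enveloping algebra $U(\g)$. For abelian
$\g$ and symplectic $\omega$ it is a Weyl algebra.

\begin{maintheorem}\label{thm:main}
Let $\M$ be a von Neumann algebra of type $\mathrm{II}_1$. Every
complex Lie algebra $\g$ of countable dimension embeds into $\U(\M)$.
More precisely, for every scalar $2$-cocycle $\omega$ on $\g$ there
are a linear map $b:\g\to\M$ and an injective quasinilpotent operator
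$\hbar\in\M$, commuting with $b(\g)$, such that
\begin{equation}\label{eq:main}
 [b(x),b(y)]=\hbar\,b([x,y])+\omega(x,y)\hbar^2\qquad(x,y\in\g),
\end{equation}
and such that $x\mapsto\hbar^{-1}b(x)$ extends to an embedding of
$U_\omega(\g)$ into a division subalgebra of $\U(\M)$.
\end{maintheorem}

Consequently, if a countable system of relations
$[x_i,x_j]=\sum_kc_{ij}^kx_k+\omega_{ij}1$, with finite sums, has a
solution in any nonzero associative algebra, then it has one in
$\U(\M)$. No hypothesis of growth or amenability is needed.
The theorem covers the Virasoro algebra at every central charge and
all Kac--Moody algebras. All the unboundedness is carried by one
common denominator, which plays the part of Planck's constant.

A \emph{filtration} of an algebra $A$ is an increasing family of
subspaces $(F_n)_{n\in\mathbb Z}$ with $1\in F_0$,
$F_mF_n\subseteq F_{m+n}$, $\bigcup_nF_n=A$ and $\bigcap_nF_n=0$.
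Its graded algebra is $\gr A=\bigoplus_nF_n/F_{n-1}$. If $\gr A$ is
a commutative domain, then $A$ embeds into an abstract division ring
by a theorem of Cohn \cite{Cohn}. We show that the division ring can
be taken to consist of affiliated operators. This includes nonlinear
commutation relations, such as those of Yangians and finite
$W$-algebras.

\begin{maintheorem}\label{thm:filtered}
Let $\M$ be of type $\mathrm{II}_1$, and let $A$ be a filtered
algebra of countable dimension such that $\gr A$ is a commutative
domain. Then $A$ embeds into a division subalgebra of $\U(\M)$.
\end{maintheorem}

Both theorems are deduced from the following principle. We write
$B((h))$ for the algebra of formal Laurent series in a central
variable $h$ over an algebra $B$.

\begin{maintheorem}\label{thm:formal}
Let $\N$ be a von Neumann algebra with a faithful normal tracial
state, and let $\cA\subseteq\U(\N)((h))$ be a subalgebra of
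countable dimension. There is an injective quasinilpotent $H\in\R$
such that
\[
 \sum_na_nh^n\longmapsto\sum_na_n\otimes H^n
\]
defines an embedding $\cA\hookrightarrow\U(\N\vot\R)$, with all
series converging in measure. In particular, a countable system of
noncommutative polynomial equations over $\C$ has a solution in
$\U(\R)$ if and only if it has one in $\U(\R)((h))$.
\end{maintheorem}

Summing scalar power series at a quasinilpotent element is an old
idea in Banach algebra theory; see Allan \cite{Allan} and Grabiner
\cite{Grabiner}. What we add is that in $\R$ the powers of $H$ can
decay at any prescribed rate while $H$ remains \emph{invertible} in
$\U(\R)$. The decay absorbs arbitrary unbounded coefficients, and
invertibility allows poles in $h$. We take for $H$ a weighted sum of
commuting square-zero operators, of the kind studied by Tucci
\cite{Tucci}. In Section~\ref{sec:heisenberg} such sums also produce
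infinitely many bounded Heisenberg pairs with a common injective
commutator. Section~\ref{sec:series} proves a stronger form of
Theorem~\ref{thm:formal} that applies to division algebras.

To prove Theorem~\ref{thm:main}, we realize $\g$ by formal vector
fields and substitute the Heisenberg pairs for the coordinates and
the partial derivatives. For finite-dimensional $\g$, formal
realizations of this type are well known; see Blattner
\cite{Blattner}, Draisma \cite{Draisma}, and Durov, Meljanac,
Samsarov and \v Skoda \cite{DMSS}. In infinite dimension, each
homogeneous part of a vector field has to be a finite sum.
Section~\ref{sec:lie} achieves this with canonical coordinates of the
second kind. For Theorem~\ref{thm:filtered}, the explicit formula
is replaced in Section~\ref{sec:filtered} by the vanishing of a
Hochschild cohomology group.

The same methods apply on manifolds. Recall that a \emph{star
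product} on a manifold $V$ is a unital associative deformation
$f*g=fg+\sum_{n\geq1}B_n(f,g)h^n$ of $C^\infty(V)$ by
bidifferential operators $B_n$. By Kontsevich \cite{Kontsevich},
every Poisson structure is quantized by one.

\begin{maincorollary}\label{cor:manifold}
Let $\M$ be of type $\mathrm{II}_1$ and let $V$ be a second
countable smooth manifold. Every countably generated algebra of
differential operators on $V$ embeds into $\U(\M)$. So does every
countably generated subalgebra of $(C^\infty(V)((h)),*)$, for any
star product $*$.
\end{maincorollary}

The countability hypothesis in Theorem~\ref{thm:main} cannot be
dropped. Section~\ref{sec:countable} exhibits a Heisenberg Lie
algebra of dimension $2^{\aleph_0}$ that embeds into no Murray--von
Neumann algebra.

\section{Affiliated operators and convergence in measure}\label{sec:background}

Every von Neumann algebra $\M$ of type $\mathrm{II}_1$ admits a
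unital inclusion $\R\subseteq\M$, which extends to
$\U(\R)\subseteq\U(\M)$; see \cite[Section~6]{TW}. It is therefore
enough to prove our embedding theorems for $\M=\R$. We freely
identify $\R$ with its nonzero corners, with its countable tensor
powers, and with countably infinite tracial tensor products of
nontrivial matrix algebras.

In Sections~\ref{sec:background}--\ref{sec:series}, $\N$ is a von
Neumann algebra with a faithful normal tracial state $\tau$. The rank
$\rho(a)$ of $a\in\U(\N)$ is the trace of its support projection.
It extends to a Sylvester matrix rank function on $\U(\N)$. An
element $a$ is invertible in $\U(\N)$ if and only if it is injective,
that is, if and only if $\rho(a)=1$.

For $t>0$, the generalized singular number
\[
 \mu_t(a)=\inf\{\|ap\|:p\in\N\text{ a projection},\ \tau(1-p)\leq t\}
\]
is finite and nonincreasing in $t$. It vanishes for all $t$ only if
$a=0$. By \cite[Lemma~2.5]{FK},
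\begin{equation}\label{eq:mu}
 \mu_{s+t}(a+b)\leq\mu_s(a)+\mu_t(b),\qquad
 \mu_{s+t}(ab)\leq\mu_s(a)\mu_t(b).
\end{equation}
A sequence $a_n$ \emph{converges in measure} to $a$ if
$\mu_t(a_n-a)\to0$ for every $t>0$. This makes $\U(\N)$ a complete
metrizable topological algebra \cite{Nelson}. Each $\mu_t$ is bounded
on compact sets, by \eqref{eq:mu} and a finite covering.

For $a\in\U(\N)$ and $b\in\U(\R)$, the elements $a\otimes1$ and
$1\otimes b$ of $\U(\N\vot\R)$ commute. Their product is denoted by
$a\otimes b$. If $b$ is bounded, then
$\mu_t(a\otimes b)\leq\mu_t(a)\|b\|$.

\begin{lemma}\label{lem:inverse}
Inversion is continuous in measure on the unit group of $\U(\N)$.
\end{lemma}

\begin{proof}
It suffices to prove continuity at $1$. Let $c_n\to0$ with $1+c_n$
invertible, and fix $t>0$. For large $n$ there is a projection $p$
with $\tau(1-p)\leq t$ and $\|c_np\|\leq1/2$. The range projection
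$q$ of $(1+c_n)p$ satisfies $\tau(q)=\tau(p)$ and
$\|(1+c_n)^{-1}q\|\leq2$. Hence
\[
 \mu_{2t}\bigl((1+c_n)^{-1}-1\bigr)
 =\mu_{2t}\bigl((1+c_n)^{-1}c_n\bigr)\leq2\mu_t(c_n)\longrightarrow0.
 \qedhere
\]
\end{proof}

A complex division algebra other than $\C$ has uncountable dimension,
so we need a weaker smallness condition. Give $\U(\N)[[h]]$ the
topology of coefficientwise convergence in measure. Call a subset of
$\U(\N)((h))$ \emph{$\sigma$-compact} if it is a countable union of
sets $h^rK$, with $r\in\mathbb Z$ and $K\subseteq\U(\N)[[h]]$
compact. Subspaces of countable dimension are $\sigma$-compact. If
$S$ and $S'$ are $\sigma$-compact, then so are $S+S'$ and
$\{ss':s\in S,\ s'\in S'\}$, since the ring operations of
$\U(\N)[[h]]$ are continuous.

A division algebra is called \emph{countably generated} if it is
generated, as a division algebra over $\C$, by a countable set.

\begin{lemma}\label{lem:sigma}
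Let $D\subseteq\U(\N)$ be a division subalgebra. Every countably
generated division subalgebra of $D((h))$ is $\sigma$-compact.
\end{lemma}

\begin{proof}
Such a subalgebra is obtained from a subspace of countable dimension
by countably many rounds of adjoining sums, products and inverses.
Only inverses remain to be considered. Let $K\subseteq D[[h]]$ be
compact, and for $j\geq0$ put
\[
 K_j=\{a\in K:a_0=\dots=a_{j-1}=0,\ a_j\ne0\}.
\]
This is a locally closed subset of a compact metrizable space, hence
a countable union of compact sets. For $a\in K_j$, each coefficient
of $(h^{-j}a)^{-1}$ is a fixed noncommutative polynomial in
$a_j^{-1},a_{j+1},a_{j+2},\dots$. By Lemma~\ref{lem:inverse}, the
map $a\mapsto(h^{-j}a)^{-1}$ is continuous on $K_j$. The inverses of
the nonzero elements of $K$ therefore form a $\sigma$-compact set.
\end{proof}

\section{A bounded Heisenberg system}\label{sec:heisenberg}

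For $a\in\R$, let $a^{(k)}$ be its copy in the $k$th factor of
$\overline\bigotimes_{k\geq1}\R\cong\R$.

\begin{lemma}\label{lem:injective}
Let $z\in\R$ be a nonzero partial isometry with $z^2=0$, and let
$\varepsilon_k>0$ satisfy $\sum_{k\geq1}\varepsilon_k\leq1$. Then
$Z=\sum_k\varepsilon_kz^{(k)}$ is injective, and
\begin{equation}\label{eq:decay}
 \tau(Z^n)=0,\qquad\|Z^n\|\leq n\sum_{k\geq n}\varepsilon_k
 \qquad(n\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Expand $Z^n$. A nonzero product $z^{(k_1)}\cdots z^{(k_n)}$ has
distinct indices, so at least one index is $\geq n$. Its norm is at
most one, and its trace is $\tau(z)^n=0$. This gives
\eqref{eq:decay}.

Put $w=zz^*-z^*z$. Then $[w,z]=2z$ and $[w,z^*]=-2z^*$, so
\[
 e_n=\sum_{k\leq n}\varepsilon_kz^{(k)},\qquad
 f_n=\sum_{k\leq n}\varepsilon_k^{-1}(z^*)^{(k)},\qquad
 w_n=\sum_{k\leq n}w^{(k)}
\]
form an $\mathfrak{sl}_2$-triple in the finite-dimensional unital
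$*$-algebra $\mathcal F_n$ generated by $z^{(1)},\dots,z^{(n)}$.
In a finite-dimensional $\mathfrak{sl}_2$-module, the dimension of
the kernel of $e_n$ is the sum of the multiplicities of the weights
$0$ and $1$. Hence
\[
 1-\rho(e_n)=\tau\bigl(1_{\{0,1\}}(w_n)\bigr).
\]
The $w^{(k)}$ are independent and identically distributed, with mean
zero and positive variance. The central limit theorem gives
$\rho(e_n)\to1$.

The difference $Z'=Z-e_n$ lies in the tensor factors of index greater
than $n$. Bring $e_n$ into Jordan form in each simple summand of
$\mathcal F_n$. A Jordan block $J$ of size $m$ has rank $m-1$. The
corresponding block of $Z$ is the $m\times m$ matrix $J+Z'I_m$.
Deleting its first column and last row leaves a triangular matrix
with ones on the diagonal, so this block has rank at least $m-1$.
Thus $\rho(Z)\geq\rho(e_n)$ for all $n$, and $\rho(Z)=1$.
\end{proof}

\begin{corollary}\label{cor:H}
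For every sequence $(\delta_n)_{n\geq1}$ in $(0,1]$ there is an
injective $H\in\R$ with $\tau(H^n)=0$ and $\|H^n\|\leq\delta_n$ for
all $n\geq1$.
\end{corollary}

\begin{proof}
Take $\varepsilon_k=2^{-k}\min_{n\leq k}\delta_n/n$ in
Lemma~\ref{lem:injective}.
\end{proof}

\begin{theorem}\label{thm:heisenberg}
There are $X_i,Y_i\in\R$ for $i\geq1$, and an injective
quasinilpotent $Z\in\R$ commuting with all of them, such that
\begin{equation}\label{eq:ccr}
 [X_i,X_j]=[Y_i,Y_j]=0,\qquad[Y_i,X_j]=\delta_{ij}Z.
\end{equation}
\end{theorem}

\begin{proof}
We first solve \eqref{eq:ccr} with a central element of square zero,
starting from the truncated matrices used in \cite[Section~3]{TW}.
Put $m_i=2^i$, and consider the polynomials of degree less than $m_i$,
with the monomials as an orthonormal basis. Let $D_i$ be
differentiation, let $T_i$ be multiplication by the variable followed
by truncation, and let $E_i$ be the projection onto the top monomial.
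Then
\[
 [D_i,T_i]=1-m_iE_i,\qquad T_iE_i=0.
\]
Place these matrices in the $i$th factor of
$\overline\bigotimes_iM_{m_i}(\C)\cong\R$. The projection
$q=\bigwedge_i(1-E_i)$ has trace $\prod_i(1-2^{-i})>0$. We have
$qE_i=0$. Moreover $qT_iq=qT_i$, because $T_i(1-E_i)=T_i$ and $T_i$
commutes with $E_j$ for $j\ne i$. In $M_2(\R)\cong\R$, set
\[
 x_i=\begin{pmatrix}qT_i&0\\0&T_i\end{pmatrix},\qquad
 y_i=\begin{pmatrix}0&qD_i\\0&0\end{pmatrix},\qquad
 z=\begin{pmatrix}0&q\\0&0\end{pmatrix}.
\]
The identity $qT_iq=qT_i$ shows that the $x_i$ commute with each
other and with $z$. Any product of two of the elements
$z,y_1,y_2,\dots$ is zero. Finally $[y_i,x_j]=\delta_{ij}z$, since
\[
 qD_iT_j-qT_jqD_i=q[D_i,T_j]=\delta_{ij}q(1-m_iE_i)=\delta_{ij}q.
\]

Now form the norm convergent sums
\[
 X_i=\sum_{k\geq1}2^{-k^2}x_i^{(k)},\qquad
 Y_i=\sum_{k\geq1}2^{-k^2}y_i^{(k)},\qquad
 Z=\sum_{k\geq1}4^{-k^2}z^{(k)}.
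\]
Different tensor factors commute, so \eqref{eq:ccr} holds and $Z$
commutes with all $X_i$ and $Y_i$. By Lemma~\ref{lem:injective}, $Z$
is injective and $\|Z^n\|\leq2n4^{-n^2}$. In particular, $Z$ is
quasinilpotent.
\end{proof}

We fix these operators for the rest of the paper. The next argument
follows \cite[Section~5]{TW}.

\begin{corollary}\label{cor:weyl}
There is a division subalgebra $\QW\subseteq\U(\R)$ containing $Z$
and all $X_i$ and $Y_i$. The $X_i$ are algebraically independent.
\end{corollary}

\begin{proof}
For every $\lambda\in\C$, the operator $Z-\lambda$ is invertible in
$\U(\R)$. Thus $Z$ generates a rational function field
$\K=\C(Z)\subseteq\U(\R)$. The elements $X_i$ and $Z^{-1}Y_i$ with
$i\leq n$ define a homomorphism to $\U(\R)$ from the $n$th Weyl
algebra $A_n(\K)$, which is a simple Noetherian domain. A simple left
Noetherian ring has only one Sylvester matrix rank function, by
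Jaikin-Zapirain and L\'opez-\'Alvarez \cite[Proposition~4.2]{JL}.
So the pullback of $\rho$ is the rank function coming from the Ore
division ring of $A_n(\K)$. Every nonzero element of $A_n(\K)$
therefore becomes invertible in $\U(\R)$, and the homomorphism
extends to an embedding of this division ring. Let $\QW$ be the
increasing union of the images.
\end{proof}

\section{Formal series converge}\label{sec:series}

The following statement contains Theorem~\ref{thm:formal}.

\begin{theorem}\label{thm:series}
Let $\cA$ be a $\sigma$-compact subalgebra of $\U(\N)((h))$. There
is an injective quasinilpotent $H\in\R$ such that
$a(H)=\sum_na_n\otimes H^n$ converges in measure for all $a\in\cA$,
and $a\mapsto a(H)$ is an injective homomorphism
$\cA\to\U(\N\vot\R)$. Given countably many elements of
$\cA\cap\N[[h]]$, one can arrange that their series converge in norm.
\end{theorem}

\begin{proof}
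If $K\subseteq\U(\N)[[h]]$ is compact and $r\in\mathbb Z$, then
$h^rK\cap\U(\N)[[h]]$ is compact. So there are compact sets
$K_1\subseteq K_2\subseteq\cdots$ in $\U(\N)[[h]]$ whose union
contains every power series of the form $h^ra$ with $a\in\cA$ and
$r\in\mathbb Z$. Choose $C_n\geq1$ such that
\begin{equation}\label{eq:Cn}
 \mu_{2^{-n}}(a_j)<C_n\qquad(a\in K_n,\ 0\leq j\leq n).
\end{equation}
We also take $C_n$ larger than the norms of the $n$th coefficients of
the first $n$ given elements of $\N[[h]]$. Corollary~\ref{cor:H}
supplies an injective contraction $H$ with
\begin{equation}\label{eq:H}
 \tau(H^n)=0,\qquad\|H^n\|\leq2^{-n^2}C_n^{-2}\qquad(n\geq1).
\end{equation}
It is quasinilpotent, and the assertion about norm convergence
follows. Multiplication by $1\otimes H$ is a homeomorphism of
$\U(\N\vot\R)$, and $1\otimes H$ commutes with all partial sums.
In proving convergence, multiplicativity and injectivity, we may thus
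multiply by powers of $h$ and work with series $a,b\in K_m$.

Write $s_n(a)=\sum_{j\leq n}a_j\otimes H^j$. For $j\geq m$,
\eqref{eq:Cn} and \eqref{eq:H} give
$\mu_{2^{-j}}(a_j\otimes H^j)\leq2^{-j}$. By \eqref{eq:mu},
\[
 \mu_{2^{-n}}\bigl(s_{n'}(a)-s_n(a)\bigr)\leq2^{-n}
 \qquad(n'>n\geq m).
\]
Hence $s_n(a)$ converges in measure to an element $a(H)$. Evaluation
is clearly linear and unital.

For multiplicativity, observe that
\[
 s_n(a)s_n(b)-s_n(ab)
 =\sum_{\substack{i,j\leq n\\i+j>n}}a_ib_j\otimes H^{i+j}.
\]
There are at most $n^2$ terms. For $n\geq m$, each satisfies
\[
 \mu_{2\cdot2^{-n}}(a_ib_j\otimes H^{i+j})\leq C_n^2\|H^n\|\leq2^{-n}.
\]
So $\mu_{2n^22^{-n}}$ of the sum is at most $n^22^{-n}$, and the sum
tends to zero in measure. Continuity of multiplication yields
$(ab)(H)=a(H)b(H)$.

For injectivity we may assume $a_0\ne0$. Choose $\ell\geq m$ with
$2^{-\ell}<\rho(a_0)/2$. For $n>\ell$, take projections $p_n\in\N$
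with $\tau(1-p_n)\leq2^{-n}$ and $\|a_np_n\|\leq C_n$. For
$n\leq\ell$, take projections $p_n$ such that $a_np_n$ is bounded and
$\sum_{n\leq\ell}\tau(1-p_n)<\rho(a_0)/2$. The projection
$p=\bigwedge_np_n$ satisfies $\tau(1-p)<\rho(a_0)$, so $a_0p\ne0$.
The series
\[
 a(H)(p\otimes1)=\sum_{n\geq0}a_np\otimes H^n
\]
converges in norm in $\N\vot\R$. By \eqref{eq:H}, the slice map
$\id\otimes\tau$ sends it to $a_0p$. Therefore $a(H)\ne0$.
\end{proof}

The last assertion of Theorem~\ref{thm:formal} follows by taking
$\N=\R$ and letting $\cA$ be generated by a formal solution, since
$\R\vot\R\cong\R$. In the same way, Theorem~\ref{thm:series} and
Lemma~\ref{lem:sigma} give the following permanence property.

\begin{corollary}\label{cor:division}
If a division algebra $D$ embeds into $\U(\R)$, then so does every
countably generated division subalgebra of $D((h))$.
\end{corollary}

\section{Every Lie algebra of countable dimension embeds}\label{sec:lie}

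Fix $\g$ and $\omega$ as in Theorem~\ref{thm:main}, and let
$x_1,x_2,\dots$ be a finite or infinite basis of $\g$. Let
$\widehat\g=\C x_0\oplus\g$ be the central extension defined by
$\omega$, so that $U_\omega(\g)=U(\widehat\g)/(x_0-1)$.

Introduce commuting variables $\xi_0,\xi_1,\dots$, one for each basis
vector of $\widehat\g$, and write $\partial_j=\partial/\partial\xi_j$.
Let $P_k$ be the space of homogeneous polynomials of degree $k$ in
the variables $\xi_j$ with $j\geq1$. We consider the space of formal
vector fields
\[
 \fv=\prod_{k\geq0}\ \bigoplus_{j\geq0}P_k\,\partial_j .
\]
Thus each homogeneous part of an element of $\fv$ is a \emph{finite}
sum of monomial vector fields, and no coefficient involves $\xi_0$.
The space $\fv$ is a Lie algebra under the usual bracket, since the
part of degree $k$ of $[v,v']$ depends only on the parts of degree at
most $k+1$ of $v$ and $v'$.

\begin{lemma}\label{lem:fields}
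There is a linear map $\widehat\g\to\fv$, $x\mapsto v_x$, such that
$[v_x,v_y]=-v_{[x,y]}$ for all $x,y\in\widehat\g$. The constant term
of $v_{x_j}$ is $\partial_j$, and $v_{x_0}=\partial_0$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the algebra of all formal sums
$\sum_\alpha u_\alpha\xi^\alpha$ with $u_\alpha\in U(\widehat\g)$,
where $\alpha$ runs through the finitely supported multi-indices.
The Lie algebra $\fv$ acts on $\mathcal O$ by derivations that
commute with multiplication by elements of $U(\widehat\g)$. The
ordered product
\[
 G=e^{\xi_0x_0}e^{\xi_1x_1}e^{\xi_2x_2}\cdots
  =\sum_\alpha\frac{x_0^{\alpha_0}x_1^{\alpha_1}\cdots}{\alpha!}\,\xi^\alpha
\]
has constant term $1$, so it is a unit of $\mathcal O$. Since $x_0$
is central,
\[
 \partial_jG=u_jG,\qquad
 u_j=e^{\xi_1\ad x_1}\cdots e^{\xi_{j-1}\ad x_{j-1}}(x_j),
\]
where $u_0=x_0$ and $u_1=x_1$. Only finitely many exponentials occur
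in $u_j$. Hence $u_j$ lies in the subspace
$\mathfrak w=\prod_k(P_k\otimes\widehat\g)$ of $\mathcal O$, where
the tensor products are algebraic. Its constant term is $x_j$.

It follows that
\[
 T:\fv\longrightarrow\mathfrak w,\qquad
 \sum_jf_j\partial_j\longmapsto\sum_jf_ju_j
\]
is well defined and satisfies $vG=T(v)G$. Identify $\fv$ with
$\mathfrak w$ by $f\partial_j\leftrightarrow f\otimes x_j$. Then
$\id-T$ strictly raises the lowest degree, so $T$ is bijective, with
inverse $\sum_{n\geq0}(\id-T)^n$.

Put $v_x=T^{-1}(x)$. This is the unique element of $\fv$ with
$v_xG=xG$. The assertions about constant terms and about $v_{x_0}$
are immediate. Moreover $v_xv_yG=v_x(yG)=yxG$. Hence
$[v_x,v_y]G=-[x,y]G$, and uniqueness gives $[v_x,v_y]=-v_{[x,y]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $\QW((h))$ put
\[
 \eta_j=hY_j,\qquad q_j=(Zh)^{-1}X_j\quad(j\geq1),\qquad q_0=1.
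\]
The $\eta_j$ commute with each other, as do the $q_j$. By
\eqref{eq:ccr}, we have $[f(\eta),q_j]=(\partial_jf)(\eta)$ for
every polynomial $f$ in $\xi_1,\xi_2,\dots$ and every $j\geq0$; for
$j=0$ both sides vanish. Define
\[
 \Phi:\fv\longrightarrow\QW((h)),\qquad
 \sum_jf_j\partial_j\longmapsto\sum_jq_jf_j(\eta).
\]
This makes sense because the part of degree $k$ is a finite sum and
contributes only to the coefficients of $h^{k-1}$ and $h^k$. For
polynomials $f$ and $g$,
\[
 [q_if(\eta),q_jg(\eta)]
 =q_i(g\,\partial_jf)(\eta)-q_j(f\,\partial_ig)(\eta)
 =-\Phi\bigl([f\partial_i,g\partial_j]\bigr).
\]
By $h$-adic continuity, $[\Phi(v),\Phi(v')]=-\Phi([v,v'])$ on all of
$\fv$. Lemma~\ref{lem:fields} now shows that $\pi(x)=\Phi(v_x)$ is a
Lie homomorphism on $\widehat\g$ with $\pi(x_0)=1$. It extends to a
homomorphism
\[
 \pi:U_\omega(\g)\longrightarrow\QW((h)).
\]

For $x\in\g$, write $v_x=\sum_jf_j\partial_j$ and set
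\[
 a_x=Zh\,\pi(x)=Zh\,f_0(hY)+\sum_{j\geq1}X_jf_j(hY).
\]
Each coefficient of this power series is a polynomial in the bounded
operators $X_j$, $Y_j$ and $Z$. Thus $a_x\in\R[[h]]$, and the
constant term of $a_{x_j}$ is $X_j$.

The ordered monomials in $x_1,x_2,\dots$ span $U_\omega(\g)$. Let $u$
be a nontrivial linear combination of them, of top degree $d$, and let
$s\ne0$ be the commutative polynomial formed by its terms of degree
$d$. The coefficient of $h^{-d}$ in $\pi(u)$ is
$Z^{-d}s(X_1,X_2,\dots)$, which is nonzero by
Corollary~\ref{cor:weyl}. So $\pi$ is injective, and its restriction
to $\g$ is injective as well.

Let $\cA$ be the division subalgebra of $\QW((h))$ generated by $Zh$
and the $a_{x_j}$. It contains the image of $\pi$, and it is
$\sigma$-compact by Lemma~\ref{lem:sigma}. Apply
Theorem~\ref{thm:series} to $\cA$, with norm convergence for the
series $a_{x_j}$. This embeds $\cA$ into
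$\U(\R\vot\R)\cong\U(\R)$. The operators
\[
 b(x)=a_x(H),\qquad\hbar=Z\otimes H
\]
are bounded, and $\hbar$ is injective and quasinilpotent. It commutes
with every $b(x)$, because $Zh$ commutes with every $a_x$. Since
$\hbar^{-1}b(x)$ is the image of $\pi(x)$, we obtain the required
embedding of $U_\omega(\g)$. Multiplying its defining relations by
$\hbar^2$ gives \eqref{eq:main}.
\end{proof}

\begin{remark}
Let $B$ be any nonzero associative algebra, for example the algebra
of all endomorphisms of an infinite-dimensional vector space. A Lie
subalgebra $\mathfrak l\subseteq B$ of countable dimension that
contains $1$ is a central extension of $\mathfrak l/\C1$.
Theorem~\ref{thm:main} therefore gives a Lie embedding
$\mathfrak l\hookrightarrow\U(\M)$ with $1\mapsto1$. This proves the
statement about systems of relations made in the introduction.
\end{remark}

\section{Quantizations and division rings}\label{sec:filtered}

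Let $S$ be a commutative domain of countable dimension, with fraction
field $L$. Choose a transcendence basis $s_1,s_2,\dots\in S$ of $L$
over $\C$, possibly finite or empty, and put $P=\C[s_1,s_2,\dots]$.
In this section $\partial_i$ denotes the unique derivation of $L$
over $\C$ with $\partial_i(s_j)=\delta_{ij}$. These derivations
commute. Each element of $L$ is algebraic over finitely many $s_j$,
so it is annihilated by all but finitely many $\partial_i$. Let
\[
 E=L[\partial_1,\partial_2,\dots],\qquad[\partial_i,a]=\partial_i(a)
 \quad(a\in L),
\]
be the ring of differential operators, with the monomials
$\partial^\alpha$ as a left $L$-basis. It is an $S$-bimodule.

\begin{lemma}\label{lem:hochschild}
The Hochschild cohomology group $\HH^2(S,E)$ vanishes.
\end{lemma}

\begin{proof}
We first reduce to $S=P$. The kernel $I$ of the multiplication map
$L\otimes L\to L$ is a maximal ideal, generated by the elements
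$a\otimes1-1\otimes a$. Its action on $E$ lowers the order of
differential operators, and so is locally nilpotent. Hence every
element of $(L\otimes L)\setminus I$ acts invertibly, and $E$ is a
module over the local ring $\Lambda=(L\otimes L)_I$.

Let $B$ be either $S$ or $P$, with fraction field $F$. Then $\Lambda$
is flat over $B\otimes B$, and
\[
 \Lambda\otimes_{B\otimes B}B=(L\otimes_FL)_I=L.
\]
For the last equality, note that $L/F$ is separable algebraic. Thus
$L\otimes_FL$ is a directed union of finite products of fields, and
its localization at a maximal ideal is the residue field. Flat base
change gives
\[
 \HH^2(B,E)=\Ext^2_{B\otimes B}(B,E)\cong\Ext^2_\Lambda(L,E).
\]
The right side is the same for $B=S$ and $B=P$.

We compute $\HH^2(P,E)$ from the Koszul resolution. The commuting
operators $d_i=[\,\cdot\,,s_i]$ act on $\sum a_\alpha\partial^\alpha$
as the formal partial derivatives with respect to the symbols
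$\partial_i$. A $2$-cocycle is an alternating family $c_{ij}\in E$
with $d_ic_{jk}+d_jc_{ki}+d_kc_{ij}=0$. We must find $f_i\in E$ with
$c_{ij}=d_if_j-d_jf_i$. Put $f_1=0$, and suppose that
$f_1,\dots,f_{n-1}$ satisfy these equations for $i,j<n$. The elements
$g_i=c_{in}+d_nf_i$, for $i<n$, satisfy
\[
 d_jg_i-d_ig_j=d_jc_{in}-d_ic_{jn}-d_nc_{ij}=0.
\]
By the Poincar\'e lemma for polynomials in
$\partial_1,\dots,\partial_{n-1}$, there is $f_n\in E$ with
$d_if_n=g_i$ for all $i<n$. This completes the induction.
\end{proof}

The next lemma is the usual obstruction argument of deformation
theory; compare \cite{Gerstenhaber}.

\begin{lemma}\label{lem:lift}
Let $*$ be a unital associative $\C[[h]]$-bilinear product on
$S[[h]]$ that reduces modulo $h$ to the product of $S$. There are
linear maps $\varphi_n:S\to E$, with $\varphi_0$ the inclusion, such
that $\varphi=\sum_nh^n\varphi_n$ is an injective homomorphism
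$(S[[h]],*)\to E[[h]]$.
\end{lemma}

\begin{proof}
Suppose that $\psi=\sum_{k<n}h^k\varphi_k$ is multiplicative modulo
$h^n$, as it is for $n=1$. For $a,b\in S$, let $c(a,b)$ be the
coefficient of $h^n$ in $\psi(a*b)-\psi(a)\psi(b)$. Expanding
$\psi((a*b)*e)=\psi(a*(b*e))$ modulo $h^{n+1}$ gives
\[
 c(a,b)e+c(ab,e)=a\,c(b,e)+c(a,be).
\]
By Lemma~\ref{lem:hochschild}, there is a linear map $\varphi_n$ with
$c(a,b)=a\varphi_n(b)-\varphi_n(ab)+\varphi_n(a)b$. Then
$\psi+h^n\varphi_n$ is multiplicative modulo $h^{n+1}$. The resulting
map $\varphi$ preserves leading coefficients, so it is injective.
It is unital because it sends the identity to an idempotent with
constant term $1$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Every subalgebra of $E$ of countable dimension embeds into a division
subalgebra of $\U(\R)$.
\end{lemma}

\begin{proof}
Such a subalgebra lies in $E'=S'[\partial_1,\partial_2,\dots]$, where
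$S'\subseteq L$ is a subalgebra of countable dimension that contains
$P$ and is stable under all $\partial_i$.

The algebra $E'$ is simple. Indeed, commutators with the $s_i$ show
that a nonzero ideal contains a nonzero element $a\in S'$. As $a$ is
algebraic over $P$, the ideal contains a nonzero element of $P$.
Commutators with the $\partial_i$ then produce a nonzero scalar.

Every residue field of $S'$ at a maximal ideal has countable
dimension, and hence equals $\C$. Choose a homomorphism
$\chi:S'\to\C$ and define
\begin{equation}\label{eq:taylor}
 \theta(a)=\sum_\alpha\frac{\chi(\partial^\alpha(a))}{\alpha!}\,
 X^\alpha t^{|\alpha|}\quad(a\in S'),\qquad
 \theta(\partial_i)=(Zt)^{-1}Y_i.
\end{equation}
For each $a$ only finitely many $X_i$ occur, so
$\theta(a)\in\QW[[t]]$. The Leibniz rule shows that $\theta$ is
multiplicative on $S'$, and \eqref{eq:ccr} gives
$[\theta(\partial_i),\theta(\partial_j)]=0$ and
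$[\theta(\partial_i),\theta(a)]=\theta(\partial_i(a))$. So $\theta$
extends to a homomorphism $E'\to\QW((t))$, which is injective by
simplicity. The division subalgebra generated by its image embeds
into $\U(\R)$ by Corollary~\ref{cor:division}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtered}]
Put $S=\gr A$, which has countable dimension, and consider the Rees
algebra
\[
 \widetilde A=\bigoplus_{n\in\mathbb Z}F_nh^n\subseteq A[h,h^{-1}].
\]
The element $h\in\widetilde A$ is central and is not a zero divisor.
Moreover
\[
 \widetilde A/h\widetilde A=S,\qquad\bigcap_nh^n\widetilde A=0,\qquad
 \widetilde A[h^{-1}]=A[h,h^{-1}].
\]
Thus $\widetilde A$ embeds into its $h$-adic completion. A linear
section $S\to\widetilde A$ identifies this completion with
$(S[[h]],*)$, for a product $*$ as in Lemma~\ref{lem:lift}. Applying
that lemma and inverting $h$, we obtain an embedding
$A\hookrightarrow E((h))$.

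The coefficients of all series in its image generate a subalgebra of
$E$ of countable dimension. By Lemma~\ref{lem:taylor}, this
subalgebra embeds into a division subalgebra $D\subseteq\U(\R)$. So
$A$ embeds into $D((h))$, and the division subalgebra it generates
there embeds into $\U(\R)$ by Corollary~\ref{cor:division}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifold}]
Let $B$ be a countably generated subalgebra of the algebra $\Diff(V)$
of differential operators with smooth complex coefficients. Choose a
dense sequence $(v_k)$ in $V$ and a chart around each $v_k$.
Formula~\eqref{eq:taylor}, with $\chi$ the evaluation at $v_k$,
defines a homomorphism $\theta_k:\Diff(V)\to\QW((t))$. The monomials
$X^\alpha Y^\beta$ are linearly independent over $\C(Z)$, by the
proof of Corollary~\ref{cor:weyl}. Hence all coefficients of an
operator in $\ker\theta_k$ vanish at $v_k$, and
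$\bigcap_k\ker\theta_k=0$. Each algebra $\theta_k(B)$ embeds into
$\U(\R)$ by Theorem~\ref{thm:formal}. For nonzero orthogonal
projections $e_k\in\R$ with sum $1$, we obtain
\[
 B\hookrightarrow\prod_k\U(\R)\cong\prod_k\U(e_k\R e_k)\subseteq\U(\R).
\]

For a star product, left multiplication embeds
$(C^\infty(V)((h)),*)$ into $\Diff(V)((h))$. A countably generated
subalgebra is mapped into $B((h))$ for some $B$ as above. It
therefore embeds into $\U(\R)((h))$, and Theorem~\ref{thm:formal}
applies once more.
\end{proof}

\section{Countability and the Heisenberg relation}\label{sec:countable}

Let $\mathfrak h$ be the Heisenberg Lie algebra of the pairing
between finitely supported sequences and arbitrary sequences. Thus
\[
 \mathfrak h=\Bigl(\bigoplus_{n\geq1}\C e_n\Bigr)\oplus
 \Bigl(\prod_{n\geq1}\C\Bigr)\oplus\C c,\qquad[e_n,f]=f_nc
\]
for every sequence $f=(f_n)$. The first two summands are abelian and
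$c$ is central. The dimension of $\mathfrak h$ is $2^{\aleph_0}$.

\begin{theorem}\label{thm:uncountable}
Let $\N$ be any finite von Neumann algebra. Every Lie algebra
homomorphism $\pi:\mathfrak h\to\U(\N)$ satisfies $\pi(c)=0$.
\end{theorem}

\begin{proof}
Suppose that $\pi(c)\ne0$. After cutting by the central support of a
suitable normal tracial state, we may assume that $\N$ has a faithful
one. Choose $t>0$ with $\mu_{4t}(\pi(c))>0$, and define a sequence
$f$ by $f_n=n\bigl(1+\mu_t(\pi(e_n))\bigr)$. By \eqref{eq:mu},
\[
 f_n\,\mu_{4t}(\pi(c))=\mu_{4t}\bigl([\pi(e_n),\pi(f)]\bigr)
 \leq2\mu_t(\pi(e_n))\,\mu_t(\pi(f)).
\]
Hence $n\,\mu_{4t}(\pi(c))\leq2\mu_t(\pi(f))<\infty$ for every $n$,
which is impossible.
\end{proof}

Thus Theorem~\ref{thm:main} fails in dimension $2^{\aleph_0}$, even
if $\M$ may be nonseparable and may depend on the Lie algebra. Nor
can one require in general that the operators be self-adjoint. Ber,
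Sukochev and Zanin \cite{BSZ} showed that no normal affiliated
operator belongs to a Heisenberg pair, and Nayak \cite{Nayak} showed
that the two members of such a pair cannot both be logarithmically
integrable. In Theorem~\ref{thm:main} the failure of integrability
is confined to $\hbar^{-1}$.

Our series converge in measure, whereas the limits in \cite{TW} are
taken in rank. The method therefore does not apply to an abstract
continuous regular ring. We do not know whether every Lie algebra of
countable dimension over a field $\K$ of characteristic zero embeds
into the rank completion of $\varinjlim_kM_{2^k}(\K)$.

\end{document}
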